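\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{prp}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\veps}{\varepsilon}
\newcommand{\av}[1]{\big\langle #1\big\rangle}

\title{The Hartree limit of a bosonic atom or ion\\ by counting particles in balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a short proof of Kiessling's theorem on the Hartree limit of $N$ bosonic
``electrons'' bound to a fixed nucleus of charge $\lambda N$, for all $\lambda$ down to
and including the critical value $\lambda_*\approx 1/1.21$. The Coulomb repulsion is
written as an integral over balls, and the limit $N\to\infty$ is taken in each ball
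separately. By Fatou's lemma, the limiting energy is at least a Hartree energy plus an
integral of variances. This one inequality yields the convergence of the energy, the
existence of the Hartree minimizer, and the factorization of all marginals of
$|\psi|^2$, which converge in norm. No de Finetti theorem, Lieb--Oxford inequality,
regularization of the Coulomb potential, or spectral gap is needed.
\end{abstract}

\section{Introduction}

If the electrons of an atom are replaced by negatively charged bosons, such as
anti-$\alpha$ particles, no exclusion principle forces them into shells. When there
are many of them, one expects them to be distributed independently, each according to
the same self-consistent orbital. Kiessling \cite{Kie} turned this expectation into a
theorem about Born's probability density $|\psi|^2$. Our purpose is to show how little
is needed to prove it.

Informally, the theorem says that for $N$ bosons and nuclear charge $\lambda N$, with
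$\lambda\geq\lambda_*$, and after a rescaling of lengths:
\begin{itemize}
\item[$(i)$] the ground state energy divided by $N^3$ increases to the Hartree energy;
\item[$(ii)$] the Hartree functional has a unique positive minimizer $\phi_\lambda$;
\item[$(iii)$] the $n$-point marginals of $|\psi|^2$ converge to
$(\phi_\lambda^2)^{\otimes n}$;
\item[$(iv)$] so do the empirical $n$-point measures, in probability.
\end{itemize}
Section 2 contains the precise statements and Section 3 the proofs. First we compare
our argument with the existing ones.

The limit in $(i)$ is due to Benguria and Lieb \cite{BL}, who used the Lieb--Oxford
inequality. The monotonicity is Hogreve's \cite{Hog}, and $(ii)$ goes back to Benguria,
Brezis and Lieb \cite{BBL}. Kiessling's proof of $(iii)$ and $(iv)$ rests on the
Hewitt--Savage theorem, the superadditivity of Fisher information, and the affinity of
mean Fisher information. Lewin, Nam and Rougerie \cite{LNR} later treated very general
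systems by means of a weak quantum de Finetti theorem.

The simplest earlier route known to us combines the Hoffmann-Ostenhof inequality
\cite{HO} with Onsager's lemma; see \cite[Sec.~3]{Lew}, \cite[Ch.~2]{Rou} and
\cite[Ch.~4]{Nam}. Onsager's lemma contains the self-energy of a particle, which is
infinite here. The Coulomb potential must therefore be approximated by bounded ones,
and the error removed afterwards. The Hartree problem is solved by its own compactness
argument. Convergence of the states is a further step, usually done by a de Finetti
theorem, by perturbing the Hamiltonian, or by a spectral gap as in \cite{LNSS}. The gap
closes at $\lambda=\lambda_*$.

We keep the Hoffmann-Ostenhof inequality and replace the rest by one application of
Fatou's lemma. By the formula of Fefferman and de la Llave \cite{FL}, the repulsion is
an integral, over all balls $B$, of the probability that two given particles both lie
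in $B$. Up to an error of at most $1/N$, this probability is the second moment of the
fraction of particles in $B$, that is, a squared mean plus a variance. The error,
which is the self-energy, is not integrable in $B$. But the probability is
nonnegative, so we may let $N\to\infty$ before integrating. The squared means then
make up the Hartree repulsion, and the upper bound on the energy forces the variances
to vanish. The same weak limit supplies the Hartree minimizer.

The ingredients are known. The ball decomposition and the positivity of the variance
were used, together with a maximal function estimate, to prove inequalities of
Lieb--Oxford type in \cite[Lemma~5.3]{LSY} and \cite[App.~A]{LNP}. That a positive
definite interaction penalizes fluctuations is exploited in \cite{Sei} for bounded
potentials, and in \cite{CFP,Pet} through de Finetti's theorem. The passage between
vanishing variances and factorized marginals is classical \cite{Szn}. What we
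contribute is their combination into the single inequality \eqref{key}, which we have
not seen elsewhere.

\section{Statement of results}

\subsection{The $N$-body variational principle}

We choose units of length and energy in which $\hbar^2/2m$ and the square of the
boson's charge equal $1$. Let $E(Z,N)$ be the infimum of the quadratic form of
\[
 \sum_{k=1}^N\Big(-\Delta_k-\frac{Z}{|q_k|}\Big)+\sum_{j<k}\frac1{|q_j-q_k|}
\]
over the \emph{states}, by which we mean the permutation-symmetric
$\Psi\in H^1(\R^{3N})$ with $\|\Psi\|=1$. Here and below, $\|\cdot\|$ is the $L^2$
norm. Put $Z=\lambda N$ with $\lambda>0$, and $\psi(q)=N^{-3N/2}\Psi(q/N)$. The energy
of $\Psi$ is then $N^3\cE_N(\psi)$, where by symmetry
\begin{equation}\label{EN}
 \cE_N(\psi)=\|\nabla_1\psi\|^2+\int\Big(-\frac{\lambda}{|q_1|}
 +\frac{1-1/N}{2\,|q_1-q_2|}\Big)|\psi|^2\,\dd q .
\end{equation}
The pair term is absent if $N=1$. We write
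$e_N:=\inf\cE_N=N^{-3}E(\lambda N,N)$.

States $\psi_N$, given for infinitely many $N$, are called \emph{asymptotic ground
states} if $\cE_N(\psi_N)-e_N\to0$. Such sequences always exist. The rescaled ground
states considered in \cite{Kie} form one, but we shall not need to know for which $N$
true ground states exist.

\subsection{The Hartree approximation}

For $u\in H^1(\R^3)$ let
\[
 \cH_\lambda(u)=\|\nabla u\|^2-\lambda\int\frac{|u|^2}{|q|}\,\dd q+\frac12D(|u|^2),
 \qquad D(f)=\iint\frac{f(q)f(q')}{|q-q'|}\,\dd q\,\dd q' ,
\]
and define
\begin{equation}\label{crit}
 \veps(\lambda)=\inf_{\|u\|=1}\cH_\lambda(u),\qquad
 \lambda_*=\inf\{\lambda>0:\ \text{the infimum $\veps(\lambda)$ is attained}\}.
\end{equation}
By scaling, $1/\lambda_*$ is the critical mass of Hartree theory with unit nuclear
charge, called $1+\gamma$ in \cite{BL}. Its numerical value is about $1.21$
\cite{Bau}. Finally, let
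\[
 \varrho_{N,n}(q_1,\dots,q_n)=\int|\psi_N|^2\,\dd q_{n+1}\cdots\dd q_N .
\]

\begin{thm}[Hartree limit]\label{main}
For every $\lambda>0$,
\begin{itemize}
\item[$(i)$] $N^{-3}E(\lambda N,N)\nearrow\veps(\lambda)$ as $N\to\infty$.
\end{itemize}
If $\lambda\geq\lambda_*$, then in addition:
\begin{itemize}
\item[$(ii)$] $\cH_\lambda$ has a strictly positive minimizer $\phi_\lambda$ on
$\{\|u\|=1\}$, and every minimizer is a constant multiple of it;
\item[$(iii)$] for any asymptotic ground states and any $n$, we have
$\sqrt{\varrho_{N,n}}\to\phi_\lambda^{\otimes n}$ in the norm of $H^1(\R^{3n})$, and
$\varrho_{N,n}\to(\phi_\lambda^2)^{\otimes n}$ in the norm of $L^p(\R^{3n})$ for
$1\leq p\leq 3n/(3n-2)$.
\end{itemize}
\end{thm}

\begin{rem}
This contains Theorem 1 of \cite{Kie} and the convergence statements of Theorem 3
there, which concern true ground states and weak topologies.
\end{rem}

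\begin{rem}
In \cite{Kie}, $\lambda_*$ is also described as the limiting nuclear charge per
particle needed to bind $N$ bosons. The two descriptions agree by \cite{BL,Sol}. The
appendix shows directly that our theorems apply under the second one as well. It is
not used in Section 3.
\end{rem}

\subsection{Born's statistical ensemble}

Let $Q_1,\dots,Q_N$ be random points of $\R^3$ with joint density $|\psi_N|^2$, and let
$\av{\,\cdot\,}$ denote expectation. The empirical $n$-point measures are
\[
 \nu_N^{(n)}=\binom Nn^{-1}\sum_{k_1<\dots<k_n}\delta_{(Q_{k_1},\dots,Q_{k_n})}.
\]
We abbreviate $\nu_N=\nu_N^{(1)}$, so $\nu_N(B)$ is the fraction of particles in $B$.

\begin{thm}[Law of large numbers]\label{lln}
Let $\lambda\geq\lambda_*$, let $\psi_N$ be asymptotic ground states, and let $d$ be a
Kantorovich--Rubinstein metric, or any other metric, for the weak topology of
probability measures on $\R^{3n}$. Then for every $\delta>0$,
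\[
 \mathrm{Prob}\Big(d\big(\nu_N^{(n)},(\phi_\lambda^2)^{\otimes n}\big)>\delta\Big)\to0 .
\]
\end{thm}

This is item $(iv)$, and Theorem 2 of \cite{Kie}.

\section{Proofs of the theorems}

\subsection{Proof of Theorem \ref{main}}

\subsubsection{The energy in terms of the ensemble}

We identify densities with measures, writing $f(A)=\int_Af$. We first recall how each
of the three terms in \eqref{EN} is handled.

\emph{Kinetic energy.} If $u(x)=(\int|f(x,y)|^2\,\dd y)^{1/2}$, where the integral may
also be a finite sum, then $u\nabla u=\mathrm{Re}\int\bar f\,\nabla_xf\,\dd y$. The
Cauchy--Schwarz inequality gives the Hoffmann-Ostenhof inequality \cite{HO},
\begin{equation}\label{ho}
 \|\nabla u\|^2\leq\iint|\nabla_xf|^2\,\dd x\,\dd y;
 \qquad\text{in particular}\quad
 \|\nabla\sqrt{\varrho_{N,n}}\|^2\leq n\|\nabla_1\psi_N\|^2 .
\end{equation}
(Averaging $|\Psi|^2$ over permutations, we also see from \eqref{ho} that $E(Z,N)$ is
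unchanged if the symmetry requirement is dropped, as it is in \cite{Kie}.)

\emph{Attraction.} Hardy's inequality $\int|u|^2/|q|^2\leq4\|\nabla u\|^2$ implies
\begin{equation}\label{hardy}
 \int\frac{|u(q)|^2}{|q-a|}\,\dd q\leq2\|u\|\,\|\nabla u\|\qquad(a\in\R^3).
\end{equation}
By Rellich's theorem, weak convergence in $H^1$ implies $L^2$ convergence on bounded
sets. Hence $\int|u|^2/|q|$ is continuous along weakly convergent sequences, because
the regions $|q|<\delta$ and $|q|>1/\delta$ contribute at most
$4\delta\|\nabla u\|^2+\delta\|u\|^2$.

\emph{Repulsion.} Give the set of balls $B\subset\R^3$, with center $z$ and radius $r$,
the measure $\dd B=\pi^{-1}r^{-5}\,\dd r\,\dd z$. The Fefferman--de la Llave formula
\cite{FL} is
\[
 \frac1{|q-q'|}=\int1_B(q)\,1_B(q')\,\dd B .
\]
To check it, put $\ell=|q-q'|$. The centers of the balls of radius $r>\ell/2$ that
contain both points fill the volume $\frac\pi{12}(4r+\ell)(2r-\ell)^2$, and integration
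in $r$ gives $1/\ell$. Consequently
\begin{equation}\label{balls}
 \av{|Q_1-Q_2|^{-1}}=\int\varrho_{N,2}(B\times B)\,\dd B,
 \qquad D(f)=\int f(B)^2\,\dd B,
\end{equation}
the latter for real $f\in L^1$ with $D(|f|)<\infty$. For such $f$, the number $f(B)$
depends continuously on $B$, so $D(f)>0$ unless $f=0$.

We also note that for any balls $B_1,\dots,B_n$,
\begin{equation}\label{count}
 \Big|\av{\nu_N(B_1)\cdots\nu_N(B_n)}-\varrho_{N,n}(B_1\times\dots\times B_n)\Big|
 \leq\frac{n^2}N .
\end{equation}
Indeed, the expectation is the average of
$\mathrm{Prob}(Q_{k_1}\in B_1,\dots,Q_{k_n}\in B_n)$ over all $N^n$ index tuples, and
at most a fraction $n^2/N$ of these contain a repetition.

\subsubsection{The limit $N\to\infty$}

\begin{lem}\label{easy}
If $u\in H^1(\R^3)$ and $\|u\|\leq1$, then
$e_N\leq e_{N+1}\leq\veps(\lambda)\leq\cH_\lambda(u)$ for all $N$.
\end{lem}

\begin{proof}
Let $\psi$ be a state of $N+1$ particles. Apply $\cE_N(f)\geq e_N\|f\|^2$ to
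$f=\psi(\,\cdot\,,q_{N+1})$ and integrate over $q_{N+1}$. Since $1-1/N$ increases with
$N$, we get $\cE_{N+1}(\psi)\geq e_N$. This is Hogreve's argument \cite{Hog}. Product
states give the second inequality.

For the third, choose $v\in H^1$ with $\|v\|^2=1-\|u\|^2$, and let
$v_R=R^{-3/2}v(\cdot/R)$. The function $w=(|u|^2+|v_R|^2)^{1/2}$ has norm $1$. By
\eqref{ho}, and by \eqref{hardy} applied to $v_R$, we have
$\cH_\lambda(w)\leq\cH_\lambda(u)+O(1/R)$. Let $R\to\infty$.
\end{proof}

The next proposition is the main step.

\begin{prp}\label{limit}
Let $\lambda>0$. Then $e_N\nearrow\veps(\lambda)$. Any sequence of asymptotic ground
states has a subsequence along which
\[
 \|\nabla_1\psi_N\|\to\|\nabla u\|,\qquad
 \sqrt{\varrho_{N,n}}\rightharpoonup u^{\otimes n}\ \text{ weakly in $H^1$ for all $n$},
\]
for some $u\geq0$ with $\|u\|\leq1$ and $\cH_\lambda(u)=\veps(\lambda)$.
\end{prp}

\begin{proof}
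By \eqref{hardy},
$\cE_N(\psi_N)\geq\|\nabla_1\psi_N\|^2-2\lambda\|\nabla_1\psi_N\|$, so
$\|\nabla_1\psi_N\|$ is bounded by Lemma \ref{easy}. In view of \eqref{ho}, we can pass
to a subsequence along which $\|\nabla_1\psi_N\|^2\to T$ and
$\sqrt{\varrho_{N,n}}\rightharpoonup v_n\geq0$ in $H^1(\R^{3n})$ for every $n$. Put
$u=v_1$ and $\rho=u^2$. Then $\|u\|\leq1$ and $\|\nabla u\|^2\leq T$. By Rellich's
theorem, $\varrho_{N,n}(A)\to v_n^2(A)$ for bounded sets $A$.

For every ball $B$, \eqref{count} with $n=2$ now gives
\begin{equation}\label{var}
 \sigma(B):=v_2^2(B\times B)-\rho(B)^2
 =\lim_{N\to\infty}\av{(\nu_N(B)-\rho(B))^2}\geq0 .
\end{equation}
Thus the nonnegative integrand $\varrho_{N,2}(B\times B)$ in \eqref{balls} converges to
$\rho(B)^2+\sigma(B)$, and Fatou's lemma yields
\[
 \liminf_{N\to\infty}\av{|Q_1-Q_2|^{-1}}\geq D(\rho)+\int\sigma(B)\,\dd B .
\]
The attraction converges to that of $u$. Using Lemma \ref{easy} at both ends, we obtain
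\begin{equation}\label{key}
 \boxed{\ \veps(\lambda)\geq\lim_{N\to\infty}e_N\geq
 \cH_\lambda(u)+\big(T-\|\nabla u\|^2\big)+\frac12\int\sigma(B)\,\dd B
 \geq\veps(\lambda).\ }
\end{equation}
Hence $e_N\nearrow\veps(\lambda)=\cH_\lambda(u)$ and $T=\|\nabla u\|^2$. Moreover
$\sigma(B)=0$ for every ball, because $\sigma$ depends continuously on center and
radius.

By \eqref{var}, each $\nu_N(B)\in[0,1]$ therefore converges in mean square to the
constant $\rho(B)$. Letting $N\to\infty$ in \eqref{count}, we find
\[
 v_n^2(B_1\times\dots\times B_n)=\rho(B_1)\cdots\rho(B_n)
\]
for all balls $B_1,\dots,B_n$. Lebesgue's differentiation theorem gives
$v_n=u^{\otimes n}$.
\end{proof}

\subsubsection{The minimizer, and convergence in norm}

It remains to see that $u$ is unique and that no mass has been lost. We use convexity
in the density, as in \cite{BBL}, and scaling.

\begin{lem}\label{mass}
For every $\lambda>0$, the functional $\cH_\lambda$ has exactly one nonnegative
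minimizer $u_\lambda$ on $\{\|u\|\leq1\}$, and every minimizer on that set has modulus
$u_\lambda$. If $\lambda\geq\lambda_*$, then $\|u_\lambda\|=1$.
\end{lem}

\begin{proof}
Lemma \ref{easy} and Proposition \ref{limit} provide a nonnegative minimizer and show
that the minimum is $\veps(\lambda)$. For $0<t<1$ and
$w=((1-t)|u|^2+t|v|^2)^{1/2}$, inequality \eqref{ho} gives
\begin{equation}\label{convex}
 \cH_\lambda(w)\leq(1-t)\cH_\lambda(u)+t\,\cH_\lambda(v)
 -\tfrac12t(1-t)\,D(|u|^2-|v|^2).
\end{equation}
So any two minimizers have the same modulus. In particular, the infimum in \eqref{crit}
is attained if and only if $\|u_\lambda\|=1$.

Suppose $m:=\|u_\lambda\|^2<1$. Then $u_\lambda$ minimizes $\cH_\lambda$ on all of
$H^1$, by \eqref{convex} with $u=u_\lambda$ and $t$ small. For $s>0$, the bijection
$u\mapsto u^{[s]}=s^2u(s\,\cdot)$ of $H^1$ satisfies
\[
 \cH_{s\lambda}(u^{[s]})=s^3\cH_\lambda(u),\qquad\|u^{[s]}\|^2=s\|u\|^2 .
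\]
Whenever $sm<1$, it follows that $u_{s\lambda}=u_\lambda^{[s]}$, which has norm less
than $1$, so that $\veps(s\lambda)$ is not attained. This applies to all $s$ in an
interval $(0,s_0)$ with $s_0>1$. Therefore $\lambda_*\geq s_0\lambda>\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Item $(i)$ is part of Proposition \ref{limit}. Let $\lambda\geq\lambda_*$ and
$\phi_\lambda:=u_\lambda$.

For $(ii)$, only the routine matters of positivity and phase are left. The
Euler--Lagrange equation is
$-\Delta\phi_\lambda=(\mu+\lambda|q|^{-1}-\phi_\lambda^2*|q|^{-1})\phi_\lambda$ with
$\mu\in\R$, and the convolution is bounded by \eqref{hardy}. For large $\kappa$, the
function $g=(\kappa^2-\Delta)\phi_\lambda$ is thus nonnegative and nonzero, and it lies
in $L^2$ by Hardy's inequality. Hence $\phi_\lambda=g*e^{-\kappa|q|}/(4\pi|q|)$ is
continuous and strictly positive. By Lemma \ref{mass}, any minimizer equals
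$\omega\phi_\lambda$ with $|\omega|=1$. Its energy is
$\veps(\lambda)+\int\phi_\lambda^2|\nabla\omega|^2$, so $\omega$ is constant.

For $(iii)$, take a subsequence as in Proposition \ref{limit}. By Lemma \ref{mass}, the
weak limit of $\sqrt{\varrho_{N,n}}$ is $\phi_\lambda^{\otimes n}$. All these functions
have $L^2$ norm $1$, and by \eqref{ho},
\[
 \limsup_{N\to\infty}\|\nabla\sqrt{\varrho_{N,n}}\|^2\leq n\|\nabla\phi_\lambda\|^2
 =\|\nabla\phi_\lambda^{\otimes n}\|^2 .
\]
The convergence therefore holds in $H^1$ norm. Every subsequence has a further
subsequence with this same limit, so the whole sequence converges. The $L^p$ statement
follows from $\|a^2-b^2\|_p\leq\|a-b\|_{2p}\|a+b\|_{2p}$ and the Sobolev embedding
$H^1(\R^{3n})\subset L^{2p}$.
\end{proof}

\begin{rem}
The properties of $\veps$ listed in Theorem 3(d) of \cite{Kie} are now immediate. It
is concave, as an infimum of affine functions. It is negative, as one sees by inserting
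a small multiple of the hydrogenic ground state in Lemma \ref{easy}. Hence
$u_\lambda\neq0$, and
$\veps(\lambda')\leq\cH_{\lambda'}(u_\lambda)<\veps(\lambda)$ for $\lambda'>\lambda$.
\end{rem}

\subsection{Proof of Theorem \ref{lln}}

Let $f$ be a bounded continuous real function on $\R^{3n}$, and put
$U_N=\int f\,\dd\nu_N^{(n)}$. Among all pairs of $n$-element subsets of
$\{1,\dots,N\}$, at most a fraction $n^2/N$ intersect. Hence
\[
 \av{U_N}=\int f\,\varrho_{N,n},\qquad
 \av{U_N^2}=\int(f\otimes f)\,\varrho_{N,2n}+O(1/N).
\]
By Theorem \ref{main}$(iii)$ with $p=1$, we get
$U_N\to\int f\,(\phi_\lambda^2)^{\otimes n}$ in mean square, hence in probability. The
$d$-ball of radius $\delta$ about $(\phi_\lambda^2)^{\otimes n}$ contains a weak
neighborhood defined by finitely many such $f$. A union bound finishes the proof. \qed

\section{Concluding remarks}

The proof is the direct method for the Hartree functional, with $N$-body states in
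place of a minimizing sequence. The only cost of this substitution is the variance term
in \eqref{key}, and its vanishing gives the factorization. The critical value
$\lambda_*$ needs no separate treatment, because tightness is never assumed: it follows
at the end from $\|u_\lambda\|=1$. For $\lambda<\lambda_*$, Proposition \ref{limit} and
Lemma \ref{mass} still show that the marginals factorize locally, with limit
$(u_\lambda^2)^{\otimes n}$.

The argument gives no rate of convergence. Like the theorem of \cite{Kie}, it concerns
the distribution of positions; for reduced density matrices we refer to \cite{LNR}. It
also relies on \eqref{ho} and on the positive definiteness of the repulsion, so it does
not replace the de Finetti method for magnetic fields or attractive forces.

\appendix
\section*{Appendix: The nuclear charge needed for binding}

Let $Z_*(N)=\inf\{Z>0:E(Z,N)<E(Z,N-1)\}$. We show that
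\[
 \liminf_{N\to\infty}Z_*(N)/N\geq\lambda_* .
\]
Our theorems thus hold for all $\lambda\geq\lim Z_*(N)/N$, which is the other form of
the hypothesis in \cite{Kie}. The inequality is Solovej's \cite{Sol}. We deduce it from
Proposition \ref{limit} by Lieb's multiplier method \cite{Lieb}.

Suppose that $E(\lambda_NN,N)<E(\lambda_NN,N-1)$ for infinitely many $N$, with
$\lambda_N\to\lambda<\infty$. Lieb's bound $N<2Z+1$ \cite{Lieb} gives $\lambda>0$. By
the HVZ theorem each of these energies is a discrete eigenvalue, and it has a positive,
symmetric, exponentially decaying eigenfunction \cite[Ch.~XIII]{RS}. Let $\psi_N$ be
its rescaling. Changing $\lambda_N$ to $\lambda$ changes \eqref{EN} by at most
$2|\lambda_N-\lambda|\,\|\nabla_1\psi\|$, so the $\psi_N$ are asymptotic ground states
for $\lambda$. Pass to a subsequence as in Proposition \ref{limit}, and let
$m=\|u_\lambda\|^2$. We must show that $m=1$.

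Put $f(q)=\sqrt{R^2+|q|^2}-R$, so that $f\geq0$ and $\Delta f\leq3/R$. Test the
Schr\"odinger equation with $f(q_1)\psi_N$. The Hamiltonian of particles $2,\dots,N$,
minus the eigenvalue, is nonnegative. The kinetic term of particle $1$ is
$\int f|\nabla_1\psi_N|^2-\frac12\av{\Delta f(Q_1)}\geq-3/(2R)$. Symmetry and
$|Q_1-Q_2|\leq|Q_1|+|Q_2|$ then give
\[
 \lambda_N\Big\langle\frac{f(Q_1)}{|Q_1|}\Big\rangle+\frac3{2R}\geq
 \frac{1-1/N}2\Big\langle\frac{f(Q_1)+f(Q_2)}{|Q_1|+|Q_2|}\Big\rangle .
\]
Both quotients take values in $[0,1]$, tend to $1$ at infinity (in $\R^3$ and $\R^6$,
respectively), and tend to $0$ pointwise as $R\to\infty$. The marginals converge
locally in $L^1$ to $u_\lambda^2$ and $u_\lambda^2\otimes u_\lambda^2$. Letting first
$N\to\infty$ and then $R\to\infty$, we obtain $\lambda(1-m)\geq\frac12(1-m^2)$.

If $m<1$, it follows that $\lambda\geq(1+m)/2>m$. On the other hand, we may then compare
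$u_\lambda$ with $(u_\lambda^2+tv^2)^{1/2}$ for real radial $v\in H^1$ and
$t\downarrow0$. By \eqref{ho} and Newton's theorem, minimality gives
\[
 0\leq\|\nabla v\|^2-(\lambda-m)\int\frac{v^2}{|q|}\,\dd q ,
\]
which fails for a sufficiently dilated $v$. Hence $m=1$, and $\lambda\geq\lambda_*$.
\qed

\end{document}
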